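# Functional Linear Regression Beyond the Resolution of the Sampling Grid

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the cost of discretization in functional linear regression with mixed predictors when all $T$ covariate curves are recorded at the same $n$ points. Existing minimax rates for a common grid contain an error floor that does not decrease with $T$. For curves with independent principal component scores in a fixed trigonometric basis, we show that such a floor is unavoidable if and only if the scores are Gaussian. We then find the minimax excess risk, optimized over grids and estimators, up to constant factors whenever $T$ is at most polynomial in $n$. The rate is determined by the set of nonzero cumulants of the scores. A nonzero cumulant of order $l+1$ allows $n$ points to resolve a number of frequencies of order $n^l$, and the competition between orders produces an infinite sequence of phase transitions. The optimal rate is attained by a closed-form estimator on a union of coprime grids. With noisy measurements, random grids attain it up to a logarithmic factor for every uniformly bounded eigenbasis.

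**Keywords:** functional data analysis, common design, aliasing, cumulants, minimax optimality.

## 1. Introduction

Functional data are modelled as curves but recorded at finitely many points, and often one grid serves every subject. A basic question is how much is lost in this way. We study it in the model of Wang, Zhao, Yu and Willett (2022),

$$Y_t(u)=\int_0^1A^*(u,s)X_t(s)\,ds+\sum_{j=1}^p\beta_j^*(u)Z_{tj}+\epsilon_t(u),\qquad u\in[0,1],\tag{1}$$

for independent and identically distributed subjects $t=1,\dots,T$. The response $Y_t$ and the covariate $X_t$ are functions, and $Z_t\in\mathbb R^p$ may be high-dimensional. In place of $X_t$ we observe

$$W_{ti}=X_t(s_i)+\sigma\eta_{ti},\qquad i=1,\dots,n,\tag{2}$$

where the $\eta_{ti}$ are independent standard normal errors and $\sigma=0$ is allowed.

On a grid of $n$ points, any $n+1$ components of $X_t$ are linearly dependent. It therefore appears that at most $n$ components of $A^*$ can be learned, however many subjects are available. This reasoning uses only second moments, and it is correct for Gaussian curves. We show that it fails for independent non-Gaussian scores, and we determine by exactly how much.

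### 1.1 Literature review

For fully observed curves, the optimal prediction rate is $T^{-2r/(2r+1)}$, where $r$ combines the smoothness of the covariate and of the coefficient (Yuan and Cai, 2010; Cai and Yuan, 2012). Wang et al. (2022) added high-dimensional covariates and a common grid. Their upper bound contains a discretization term whose optimality they left open.

Cai and Yuan (2011) showed, for mean estimation, that a common grid creates an error floor which subject-specific grids avoid. For regression with subject-specific random grids, sharp rates were obtained by Cai and Li (2026) and Yan and Yao (2026).

The closest result to ours is the common-design theorem of Cai and Li (2026). They consider Gaussian curves with a fixed trigonometric eigenbasis and eigenvalues of order $k^{-2\alpha}$, measured with noise on an equally spaced grid. Their minimax rate is

$$T^{-\frac{2r}{2r+1}}+(Tn)^{-\frac{2r}{2r+2\alpha+1}}+n^{-2r},\tag{3}$$

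with an additional term $n^{-4\alpha}$ when the eigenvalues are unknown.

The use of non-Gaussianity for identification is classical. Geary (1942) estimated a slope by a ratio of cumulants; see also Reiersøl (1950) and Nath and Yuan (2026). In array processing, higher-order cumulants and coprime or nested layouts identify more sources than sensors (Cardoso, 1991; Doğan and Mendel, 1995; Vaidyanathan and Pal, 2011; Pal and Vaidyanathan, 2012). Coprime subgrids also appear in sparse Fourier algorithms (Iwen, 2010). Our estimator builds on these ideas. That the first informative moment governs sample complexity is familiar from multireference alignment (Perry et al., 2019). To our knowledge, no minimax theory of this kind has been given for functional regression.

### 1.2 Main contributions

Firstly, we find the exact rate. Let $\kappa_j$ be the $j$th cumulant of a standardized score, let $\mathcal L=\{l\ge1:\kappa_{l+1}\ne0\}$, and put

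$$\Psi_l(T,n,\sigma)=T^{-\frac{2r}{2r+1}}+(Tn^l)^{-\frac{2r}{2r+l+1}}+\Big(\frac{\sigma^{2l}}{Tn^l}\Big)^{\frac{2r}{2r+2\alpha l+1}}+n^{-2rl}.\tag{4}$$

Under the assumptions of Section 3.2, and for $T$ at most polynomial in $n$, the minimax excess risk is of order

$$\min_{l\in\mathcal L}\Psi_l(T,n,\sigma)+\frac{\mathfrak s\log(ep/\mathfrak s)}T,$$

where $\mathfrak s$ is the sparsity of $\beta^*$. For Gaussian scores $\mathcal L=\{1\}$, and $\Psi_1(T,n,1)$ is of order (3). For every other law, $\mathcal L$ is infinite.

Secondly, we construct an optimal grid and estimator. They remove the contamination of weak high-frequency scores by strong low-frequency ones without any logarithmic loss. When $r<4\alpha$, neither the eigenvalues nor the score distribution need be known, beyond the orders in $\mathcal L$ and bounds on constants.

Thirdly, we prove a matching lower bound for every grid and for each fixed score distribution satisfying our assumptions. The informative directions of the likelihood move with the parameter. We handle this by bounding the determinant of the Fisher information at each point and applying a fixed-point argument.

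Lastly, we show that for a known non-Gaussian law a single sampling point gives consistency. We also show that the polynomial gains persist for arbitrary bounded eigenbases and random grids.

Section 2 contains background, Section 3 the results, and Section 4 a discussion of their limits. The proofs are in the appendices.

### Notation

We write $\|\cdot\|$ for the Euclidean, $L^2[0,1]$ or operator norm, and $\mathsf e(x)=\exp(2\pi\mathrm ix)$. The constants $c,C>0$ may change from line to line. They never depend on $T,n,p,\mathfrak s$ or $\sigma$. We write $a\asymp b$ if $cb\le a\le Cb$.

## 2. Background

### 2.1 Score expansions and coefficient spaces

Let $\{\phi_k\}_{k\ge1}$ be an orthonormal basis of $L^2[0,1]$. Our main example is the *sine basis* $\phi_k(s)=\sqrt2\sin(\pi ks)$, which is the eigenbasis of the Brownian bridge. Write

$$X=\sum_kx_k\phi_k,\qquad x_k=\sqrt{\lambda_k}\,\xi_k,\qquad A(u,s)=\sum_kA_k(u)\phi_k(s).$$

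For $\gamma\ge0$, let

$$\mathcal C_A=\Big\{A:\sum_kk^{2\gamma}\|A_k\|^2\le1\Big\}.$$

If $\gamma>1/2$, this imposes smoothness in $s$ through the reproducing kernel $\sum_kk^{-2\gamma}\phi_k\otimes\phi_k$. When $\lambda_k\asymp k^{-2\alpha}$, the exponent in the fully observed rate is

$$r=\alpha+\gamma.$$

### 2.2 Sample cumulants

We estimate a joint cumulant of order $d$ by the formula of Good (1975). Divide the subjects into $\lfloor T/d\rfloor$ batches of size $d$. For variables $U_1,\dots,U_d$ observed on each subject, let $\widehat{\rm cum}(U_1,\dots,U_d)$ be the average over batches of

$$\frac1d\prod_{j=1}^d\sum_{t=1}^d\mathsf e(t/d)\,U_j^{(t)},$$

where $t$ indexes the members of a batch. This estimator is unbiased, and its variance is bounded in Appendix A.

We also use the theorem of Marcinkiewicz (1939): a distribution with all moments and only finitely many nonzero cumulants is Gaussian.

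## 3. Main results

### 3.1 The coprime grid and the cumulant estimator

In this subsection the basis is the sine basis. Fix $l\in\mathcal L$ and let $c_k=\kappa_{l+1}\lambda_k^{(l+1)/2}$, the cumulant of order $l+1$ of $x_k$.

The discrete Fourier transform on a subgrid of size $m$ mixes frequency $k$ with all frequencies congruent to it modulo $m$. Coprime subgrids mix it with different frequencies. A joint cumulant retains only the scores that occur in all of its arguments, so it can isolate frequency $k$.

**The grid.** Fix small constants $\delta,c_0>0$ and an integer $1\le K\le(c_0n)^l$, all specified in Appendix B. For $0\le v\le\log_2K$, *level* $v$ is the set of integers in $(2^{-v-1}K,2^{-v}K]$. Put $n_v=c_0n2^{-\delta v}$ and choose distinct primes

$$m_{v0},\dots,m_{vl}\in[n_v,2n_v].$$

Let $Q=\lceil\alpha\rceil+3\cdot2^l$. Let $H_v$ be the set of sums of at most $Q$ powers of two from the interval $(2^{-v-3}/K,\,2^v/K)$, allowing repetitions and the empty sum. Then $|H_v|\le(2v+4)^Q$.

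Extend $X$ to an odd function of period two. With $x_{-k}=-x_k$ and $x_0=0$,

$$\widetilde X(u):=\mathrm i\sqrt2\,X(2u)=\sum_{\nu\in\mathbb Z}x_\nu\mathsf e(\nu u).$$

Each value of $\widetilde X$ is determined by one value of $X$ on $[0,1]$. For every $v$, $0\le j\le l$, $0\le a<m_{vj}$ and $h\in H_v$, we use one measurement to obtain a noisy value $\widetilde W_{vjah}$ of $\widetilde X(a/m_{vj}+h)$. The number of measurements is at most

$$\sum_v2(l+1)n_v(2v+4)^Q,$$

which is at most $n$ when $c_0$ is small enough.

**The filters.** Let $k$ belong to level $v$. Define its alias set

$$\mathcal A_k=\{k'\ge1:\ k'\equiv\pm k\ (\mathrm{mod}\ m_{vj})\text{ for each }1\le j\le l\},$$

where the sign may depend on $j$. Define $\mathcal A'_k$ in the same way with $0\le j\le l$, and put

$$L_v=K2^{-\delta lv},\qquad L'_v=K2^{v/l-\delta(l+1)v}.$$

Let $\mathcal Z_k$ be the multiset consisting of $\lceil\alpha\rceil$ copies of $0$ and the elements of $\mathcal A_k\cap[1,L_v]$ and $\mathcal A'_k\cap[1,L'_v]$. For $z\in\mathcal Z_k$, let $h_z$ be the power of two with $(k+z)h_z\in(1/4,1/2]$. Define

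$$\mu_k(\nu)=\prod_{z\in\mathcal Z_k}\frac{\mathsf e((\nu+z)h_z)-1}{\mathsf e((k+z)h_z)-1}=\sum_{h\in H_v}w_{kh}\,\mathsf e(\nu h).\tag{5}$$

The second representation is justified in Appendix B. The filter equals one at $k$, damps the low frequencies, and vanishes at the reflected aliases $-z$.

**The estimator.** For $0\le j\le l$, compute

$$U_{kj}=\frac1{m_{vj}}\sum_{a}\mathsf e(-ka/m_{vj})\sum_{h\in H_v}w_{kh}\widetilde W_{vjah}.$$

Let

$$\widehat N_k=\operatorname{Re}\widehat{\rm cum}(Y,U_{k1},\dots,U_{kl}),\qquad\widehat D_k=\operatorname{Re}\widehat{\rm cum}(U_{k0},U_{k1},\dots,U_{kl}).$$

If $c_k$ is known, set $\widehat D_k=c_k$ instead. Choose $c_*>0$ such that $\underline c_k:=c_*k^{-\alpha(l+1)}\le|c_k|$ for all $k$, and define

$$\widehat A_k=\frac{\widehat N_k}{\widehat D_k}\,\mathbf 1\{|\widehat D_k|\ge\underline c_k/2\}\quad(k\le K),\qquad\widehat A_k=0\quad(k>K).\tag{6}$$

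Finally, $\widehat\beta$ is the least squares fit of $Y$ on $Z$ over the set $\mathcal C_\beta$ below.

### 3.2 Model assumptions

**Assumption 1 (Coefficient functions).** We have $A^*\in\mathcal C_A$ and $\beta^*\in\mathcal C_\beta$, where $\mathcal C_\beta$ consists of those $\beta$ with at most $\mathfrak s$ nonzero components and $\sum_j\|\beta_j\|^2\le1$. Moreover $1\le\mathfrak s\le p/4$, and

$$\pi_T=\mathfrak s\log(ep/\mathfrak s)/T$$

is below a sufficiently small constant. We also allow $p=0$, with $\pi_T=0$.

**Assumption 2 (Covariates).** The variables $X,Z,\epsilon,\eta$ are independent, and:

- (a) The basis is known, $\sup_k\|\phi_k\|_\infty<\infty$, and $\lambda_k\asymp k^{-2\alpha}$ with $\alpha>1/2$.
- (b) The $\xi_k$ are independent and identically distributed, with mean zero, variance one and all moments finite.
- (c) $Z\sim N(0,\Sigma_Z)$, with the eigenvalues of $\Sigma_Z$ bounded away from zero and infinity.
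- (d) The noise $\epsilon$ has an arbitrary centered distribution with $\mathbb E\|\epsilon\|^2\le1$.

**Assumption 3 (Sampling scheme).** We observe $Y_t$, $Z_t$ and (2), where $n\ge2$ and $0\le\sigma\le1$. The grid is common to all subjects and may contain repeated points.

The next assumption is needed only for the lower bound.

**Assumption 4 (A Gaussian component).** Either $\xi_k=\tau g_k+\zeta_k$ for some $\tau>0$, with $g_k$ standard normal and independent of $\zeta_k$, or $\sigma\ge\sigma_0$ for a constant $\sigma_0>0$.

The first alternative includes all finite mixtures of nondegenerate normal laws. The second places no further restriction on the scores. A known eigenbasis is also assumed by Cai and Li (2026), and the simulations of Wang et al. (2022) use independent uniform scores in a fixed trigonometric basis.

### 3.3 Theoretical guarantees

As in both of those papers, we measure accuracy by the excess risk for predicting a new response from $(X,Z)$. Under Assumption 2 it equals

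$$\mathcal E(\widehat A,\widehat\beta)=\sum_k\lambda_k\|\widehat A_k-A_k^*\|^2+\int_0^1(\widehat\beta-\beta^*)(u)^\top\Sigma_Z(\widehat\beta-\beta^*)(u)\,du.$$

Suprema below are over $A^*\in\mathcal C_A$, $\beta^*\in\mathcal C_\beta$ and the law of $\epsilon$.

#### Upper bounds

**Theorem 1.** *Suppose Assumptions 1–3 hold with the sine basis, and let $l\in\mathcal L$. Suppose that either $r<4\alpha$ or the $c_k$ are known. Then the procedure of Section 3.1, tuned as in Appendix B, satisfies*

$$\sup\mathbb E\,\mathcal E(\widehat A,\widehat\beta)\le C\{\Psi_l(T,n,\sigma)+\pi_T\}.$$

*The constant depends on the score distribution only through $c_*$ and $\mathbb E|\xi_1|^{2l+2}$.*

#### Lower bounds

**Theorem 2.** *Suppose Assumptions 1–4 hold, and fix $D\ge1$. There is $c>0$ such that, for $T\le n^D$, every grid of $n$ points and every estimator,*

$$\sup\mathbb E\,\mathcal E(\widehat A,\widehat\beta)\ge c\Big\{\min_{l\in\mathcal L}\Psi_l(T,n,\sigma)+\pi_T\Big\}.$$

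*The grid and the estimator may depend on the eigenvalues and on the score distribution.*

**Corollary 3 (Minimax rate).** *Under Assumptions 1–4 with the sine basis, and for $T\le n^D$,*

$$\inf_{s_1,\dots,s_n}\ \inf_{\widehat A,\widehat\beta}\ \sup\mathbb E\,\mathcal E(\widehat A,\widehat\beta)\asymp\min_{l\in\mathcal L}\Psi_l(T,n,\sigma)+\pi_T.$$

*If $r<4\alpha$, this rate is attained without knowledge of the values of the eigenvalues or of the nonzero cumulants.*

**Remark (Phase transitions).** Suppose that $\sigma=0$ and $\mathcal L=\{1,2,\dots\}$. This holds, for example, when a score is the sum of a normal and an independent centered exponential variable. Write $T=n^t$. The functional part of the minimax risk is then as follows.

| Range of $t$ | Rate |
|---|---|
| $t\le2r+1$ | $T^{-2r/(2r+1)}$ |
| $(l-1)(2r+l)-1\le t\le l(2r+l)$, for $l\ge2$ | $(Tn^l)^{-2r/(2r+l+1)}$ |
| $l(2r+l)\le t\le l(2r+l+1)-1$, for $l\ge2$ | $n^{-2rl}$ |

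Phases of polynomial improvement alternate with plateaus. On a plateau, one cumulant order has been exhausted and the next is still too noisy to help.

For Gaussian scores the rate stays at $n^{-2r}$ for all $t\ge2r+1$. For example, take $r=2$ and $n=T^{1/12}$. The Gaussian rate is $T^{-1/3}$, the rate in the table is $T^{-2/3}$, and the fully observed rate is $T^{-4/5}$.

**Remark (The choice of grid).** Equal spacing can be suboptimal by a polynomial factor. On the grid $s_i=i/n$ the function $\phi_n$ vanishes, so $A_n^*x_n$ cannot be distinguished from response noise. The floor $n^{-2r}$ then remains for every score distribution. Theorem 1 also shows that, on our grid, unknown eigenvalues cost no term $n^{-4\alpha}$ when $2\alpha<r<4\alpha$, even for Gaussian scores.

The next result treats a grid that stays fixed as $T\to\infty$.

**Proposition 4 (The floor characterizes Gaussian scores).** *Suppose Assumptions 1–3 hold with the sine basis and $p=0$, and that the law of $X$ is known.*

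- *(a) If the scores are Gaussian, the minimax risk is at least $cn^{-2r}$ for every grid and every $T$.*
- *(b) Otherwise, for all but countably many $s\in[0,1]$, the minimax risk based on the single sampling point $s$ tends to zero as $T\to\infty$.*

### 3.4 Extension to general eigenbases and random grids

The gain does not depend on the arithmetic of the sine basis, or on being able to design the grid.

**Theorem 5.** *Suppose Assumptions 1–3 hold, $l\in\mathcal L$, and the $c_k$ are known. Let the common grid consist of independent uniform points. There is an estimator such that, with probability at least $0.99$ over the grid,*

$$\sup\mathbb E\{\mathcal E(\widehat A,\widehat\beta)\mid s_1,\dots,s_n\}\le C\big\{\Psi_l(T,n,1)+(n/\log n)^{-2rl}+\pi_T\big\}.$$

For a fixed noise level $\sigma>0$, this matches Theorem 2 up to the logarithm in the plateau term. The match holds for every bounded eigenbasis and every score distribution with all moments finite.

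## 4. Conclusion

For independent scores in a known basis, the cost of a common grid depends on the cumulants of the scores as well as on their variances. The familiar floor belongs to the Gaussian case. For other laws, additional subjects keep increasing the attainable resolution, at the rates in Corollary 3.

The results have limits. The known eigenbasis is what carries information from the grid to the points between, and independence of the scores is what makes cumulants separate frequencies. Unlike Wang et al. (2022), we take $Z$ independent of $X$ and observe the response fully. We do not treat adaptation to $\alpha$, $\gamma$ and $\mathcal L$. The exact rate also remains open when $T$ is superpolynomial in $n$, and for noiseless measurements of scores with no Gaussian component.

## Appendices

Appendix A bounds the variance of sample cumulants. Appendices B and C prove the upper and lower bounds. Appendices D and E prove Proposition 4 and Theorem 5.

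Throughout, for real $K\ge1$, put

$$\rho(K)=\min\Big\{1,\ \frac nK,\ \frac n{\sigma^2K^{2\alpha}}\Big\},$$

so that $\rho(K)\ge K^{-2\alpha}$. Let $\overline K_l\ge1$ solve $K^{2r+1}=T\rho(K)^l$, and let $K_l=\min(\overline K_l,n^l)$. Then $\overline K_l$ is nonincreasing in $l$, and

$$K_l^{-2r}\le\Psi_l(T,n,\sigma)\le4K_l^{-2r}.\tag{7}$$

## Appendix A. A deviation bound for sample cumulants

**Lemma 6.** *Let $d\ge2$ and $T\ge d$. Let $\chi_1,\chi_2,\dots$ be independent real variables with mean zero, variance one and uniformly bounded moments of order $2d$. Let $U_j=\sum_au_{ja}\chi_a$ have square-summable complex coefficients. Then*

$$\mathbb E\,\widehat{\rm cum}(U_1,\dots,U_d)=\sum_a\kappa_d(\chi_a)\prod_ju_{ja},\qquad\operatorname{Var}\widehat{\rm cum}(U_1,\dots,U_d)\le\frac CT\prod_j\mathbb E|U_j|^2.$$

*The same holds if $U_1$ is Hilbert-valued and contains an additional centered, square-integrable summand independent of the $\chi_a$.*

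*Proof.* Write $\widetilde\chi_a=\sum_t\mathsf e(t/d)\chi_a^{(t)}$. Its formal cumulant of order $j$ is $\kappa_j(\chi_a)\sum_t\mathsf e(tj/d)$. Hence

$$\mathbb E\widetilde\chi_a^{\,j}=0\quad(1\le j<d),\qquad\mathbb E\widetilde\chi_a^{\,d}=d\,\kappa_d(\chi_a).$$

Expand the product for one batch into monomials $\widetilde\chi_{a_1}\cdots\widetilde\chi_{a_d}$. Only those with all indices equal have nonzero mean, which gives the first claim.

Two monomials with different sets of indices are uncorrelated. Indeed, take an index that occurs in only one of them. If its multiplicity is less than $d$, it contributes an independent factor of mean zero. If its multiplicity is $d$, the two monomials are independent.

Each set of indices corresponds to at most $d^d$ monomials, and each monomial has bounded second moment. The variance for one batch is therefore at most $C\prod_j\sum_a|u_{ja}|^2$. Rosenthal's inequality gives $\mathbb E|U_j|^{2d}\le C(\mathbb E|U_j|^2)^d$, which justifies passing to infinite sums.

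For Hilbert-valued $U_1$, apply the result to each coordinate. An additional independent summand contributes a term of mean zero. Its second moment satisfies the same bound by the inequalities of Hölder and Rosenthal. ∎

## Appendix B. Proof of Theorem 1

Choose $\delta>0$ with

$$\delta\le\frac1{l(l+1)},\qquad\delta<\frac\alpha{r+\alpha l}.$$

If the $c_k$ are unknown, require also that

$$\alpha(l+1)^2(1/l-\delta)\ge r.\tag{8}$$

This is possible because $(l+1)^2/l\ge4>r/\alpha$. Choose $c_0\le1$ so that the grid has at most $n$ points, and set

$$K=\big\lfloor\min\{K_l,(c_0n)^l\}\big\rfloor,\qquad\rho=\rho(K).$$

If $n$ or $T$ is below a fixed constant, then $\Psi_l\ge c$ and we take $\widehat A=0$. Otherwise $K\asymp K_l$, and the required primes exist because $n_v\ge c_0\sqrt n$.

**Step 1. Properties of the filters.** Since $2^v\le K\le(c_0n)^l$, for $k$ in level $v$ we have

$$k\le L_v\le\prod_{j=1}^lm_{vj},\qquad k\le L'_v\le\min\Big\{2^vK,\ \prod_{j=0}^lm_{vj}\Big\}.\tag{9}$$

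By the Chinese remainder theorem, a half-open interval of length $L_v$ contains at most $2^l$ elements of $\mathcal A_k$. Likewise, one of length $L'_v$ contains at most $2^{l+1}$ elements of $\mathcal A'_k$. Thus $|\mathcal Z_k|\le Q$.

Moreover $2^{-v-1}K<k+z\le2^{v+1}K$ for $z\in\mathcal Z_k$. Each $h_z$ is therefore among the powers of two that define $H_v$, which justifies (5).

The denominators in (5) have modulus at least $\sqrt2$. Each factor with $z=0$ has modulus at most $C|\nu|/k$. Hence

$$\sum_h|w_{kh}|\le C,\qquad|\mu_k(\nu)|\le C\min(1,|\nu|/k)^{\lceil\alpha\rceil}.\tag{10}$$

**Step 2. Isolation of one frequency.** Apart from measurement errors,

$$U_{kj}=\sum_{\nu\equiv k}\mu_k(\nu)x_\nu=\sum_{k'\ge1}q_j(k')x_{k'},$$

where congruences are modulo $m_{vj}$ and

$$q_j(k')=\mu_k(k')\mathbf 1\{k'\equiv k\}-\mu_k(-k')\mathbf 1\{-k'\equiv k\}.$$

Since $k\in\mathcal Z_k$, we have $q_j(k)=1$. The product $\prod_{j=1}^lq_j(k')$ is bounded, and it vanishes unless $k'\in\mathcal A_k$.

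If $k'\in\mathcal A_k$ and $k'\le L_v$, then $\mu_k(-k')=0$. The product can then be nonzero only if $k'\equiv k$ modulo every $m_{vj}$, and (9) forces $k'=k$. The same argument applies to $\mathcal A'_k$ and $L'_v$.

Write $\vartheta_k=k^\gamma\|A_k^*\|$, so that $\sum_k\vartheta_k^2\le1$. Lemma 6, the Cauchy–Schwarz inequality and the counts in Step 1 give

$$\|\mathbb E\widehat N_k-c_kA_k^*\|^2\le C\Big(\sum_{k'\in\mathcal A_k,\ k'>L_v}\vartheta_{k'}k'^{-r-\alpha l}\Big)^2\le CL_v^{-2r-2\alpha l}\sum_{k'\in\mathcal A_k}\vartheta_{k'}^2\tag{11}$$

and

$$|\mathbb E\widehat D_k-c_k|\le C\sum_{k'\in\mathcal A'_k,\ k'>L'_v}k'^{-\alpha(l+1)}\le C(L'_v)^{-\alpha(l+1)}.\tag{12}$$

**Step 3. Risk decomposition.** We have

$$\|\widehat A_k-A_k^*\|\le\frac2{\underline c_k}\Big(\|\widehat N_k-c_kA_k^*\|+\|A_k^*\|\,|\widehat D_k-c_k|\Big).$$

When the indicator in (6) equals one, this is immediate. Otherwise it follows from $|\widehat D_k-c_k|\ge\underline c_k/2$. Consequently

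$$\sum_k\lambda_k\|\widehat A_k-A_k^*\|^2\le CK^{-2r}+C\sum_{k\le K}k^{2\alpha l}\Big(\|\widehat N_k-c_kA_k^*\|^2+\|A_k^*\|^2|\widehat D_k-c_k|^2\Big).\tag{13}$$

**Step 4. Bias.** By (9), a given $k'$ belongs to $\mathcal A_k$ for at most $2^l$ indices $k$ in level $v$. So (11) contributes to (13) at most

$$C\sum_v(2^{-v}K)^{2\alpha l}L_v^{-2r-2\alpha l}=CK^{-2r}\sum_v2^{-2lv\{\alpha-\delta(r+\alpha l)\}}\le CK^{-2r}.$$

If the $c_k$ are unknown, (8) gives $(k/L'_v)^{\alpha(l+1)}\le2^{-rv}$ for $k$ in level $v$. So (12) contributes at most

$$C\sum_v\ \sum_{k\text{ in level }v}\vartheta_k^2k^{-2r}2^{-2rv}\le CK^{-2r}.$$

**Step 5. Variance.** By (10), $|\mu_k(\nu)|^2\lambda_{|\nu|}\le C\max(k,|\nu|)^{-2\alpha}$ for $\nu\ne0$. Summing over a residue class and adding the measurement errors gives

$$\mathbb E|U_{kj}|^2\le Ck^{-2\alpha}\Big(1+\frac k{n_v}+\frac{\sigma^2k^{2\alpha}}{n_v}\Big)\le C\min(1,\ k^{-2\alpha}/\rho).$$

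The last step uses $k\le2^{-v}K$ and $\delta<1<2\alpha$.

Now $\mathbb E\|Y\|^2\le C$ and $\sum_k\|A_k^*\|^2\le1$. By Lemma 6, the variances contribute at most $CK/(T\rho^l)$ to the expectation of (13). Since $K\le\overline K_l$, this is at most $CK^{-2r}$. By (7), the functional part of the risk is at most $C\Psi_l$.

**Step 6. The vector covariates.** Let $\Delta=\widehat\beta-\beta^*$ and $E_t=Y_t-\sum_j\beta_j^*Z_{tj}$. The $E_t$ are independent of the $Z_t$ and have bounded second moment. The least squares property gives

$$\frac1T\sum_t\Big\|\sum_j\Delta_jZ_{tj}\Big\|^2\le2M\|\Delta\|,\qquad M=\max_{|S|=2\mathfrak s}\Big\|\frac1T\sum_tZ_{t,S}\otimes E_t\Big\|,$$

where $\|\Delta\|^2=\sum_j\|\Delta_j\|^2$ and the last norm is the Hilbert–Schmidt norm.

Condition on the $E_t$ and put $\bar e=T^{-1}\sum_t\|E_t\|^2$. Each element in the maximum is Gaussian, with total variance at most $C\mathfrak s\bar e/T$ and variance at most $C\bar e/T$ in any direction. Gaussian concentration and a union bound yield $\mathbb EM^2\le C\pi_T$.

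Since $\pi_T$ is small, the standard bound for the least singular value of a Gaussian matrix applies to all supports of size $2\mathfrak s$ simultaneously. So the left side above is at least $c\|\Delta\|^2$ with probability at least $1-e^{-cT}$. Since $\|\Delta\|\le2$,

$$\mathbb E\|\Delta\|^2\le C\pi_T+4e^{-cT}\le C\pi_T.\qquad∎$$

## Appendix C. Proof of the lower bound result

### C.1 A determinant bound

The next lemma combines the generalized-variance form of the Cramér–Rao inequality with Brouwer's theorem. Call a model *regular* if it has a square-integrable score $S$ and, for every bounded statistic $f$, the map $\theta\mapsto\mathbb E_\theta f$ is continuously differentiable with gradient $\mathbb E_\theta(fS)$.

**Lemma 7.** *Consider a regular model indexed by the closed ball of radius $R$ in $\mathbb R^d$. If its Fisher information has determinant at most $J^d$ at every point, then*

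$$\inf_{\widehat\theta}\sup_\theta\mathbb E_\theta\|\widehat\theta-\theta\|^2\ge\tfrac14\min(R^2,\ d/J).$$

*Proof.* We may assume that $\widehat\theta$ takes values in the ball. Suppose its maximal risk $M$ is less than $R^2/4$, and put $F(\theta)=\mathbb E_\theta\widehat\theta$.

For $\|z\|\le R/2$, the map $\theta\mapsto z+\theta-F(\theta)$ sends the ball into itself, so it has a fixed point. The image of $F$ therefore contains the ball of radius $R/2$. Comparing volumes, $|\det F'(\theta)|\ge2^{-d}$ at some $\theta$.

At that point, the joint covariance matrix of $\widehat\theta$ and $S$ is positive semidefinite with off-diagonal block $F'(\theta)$. Thus

$$4^{-d}\le\det\operatorname{Cov}_\theta(\widehat\theta)\,J^d\le(MJ/d)^d.\qquad∎$$

### C.2 An expansion of the score

Write $\xi_k=\tau g_k+\zeta_k$, taking $\tau=0$ under the second alternative of Assumption 4. Put

$$a_k^0=\sqrt{\lambda_k}\,\big(\phi_k(s_i)\big)_{i\le n},\qquad\Sigma=\tau^2\sum_ka_k^0a_k^{0\top}+\sigma^2I.$$

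The range of $\Sigma$ contains $W$ and every $a_k^0$. We work on this range, which has dimension at most $n$, and set $a_k=\Sigma^{-1/2}a_k^0$. Then

$$\tau^2\sum_ka_ka_k^\top\preceq I,\qquad\sigma^2\|a_k\|^2\le Cnk^{-2\alpha}.\tag{14}$$

Consider the submodel in which $\beta^*=0$, $A_k^*$ is the constant function $\theta_k/\sqrt{\lambda_k}$, and $\epsilon$ is a constant function with value $\varepsilon\sim N(0,1)$. Here $\theta$ is supported on a fixed finite set and $\|\theta\|\le1/2$. One subject provides

$$V=(\Sigma^{-1/2}W,\ y),\qquad y=\sum_k\theta_k\xi_k+\varepsilon.$$

The score $\xi_k$ enters $V$ along the vector $b_k=(a_k,\theta_k)$.

If the $\xi_k$ were also observed, this would be a Gaussian linear model with likelihood score $(\xi_k\varepsilon)_k$. The observed model is therefore regular, with

$$S_k=\mathbb E(\xi_k\varepsilon\mid V).$$

In particular, its Fisher information $\mathcal I(\theta)$ satisfies $\mathcal I(\theta)\preceq I$.

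**Lemma 8.** *Let $l\ge1$. At each $\theta$ there are square-integrable tensor-valued functions $\mathcal H_i(V)$, not depending on $k$, such that*

$$S_k=\sum_{i=1}^{l-1}\frac{\kappa_{i+1}}{i!}\big\langle b_k^{\otimes i},\mathcal H_i(V)\big\rangle+R_k,\qquad\mathbb ER_k^2\le C\|b_k\|^{2l}.$$

*The constant depends only on $l$ and on the score distribution.*

*Proof.* Given all the $\zeta_k$, the vector $V$ is Gaussian with covariance

$$\begin{pmatrix}I&\tau^2\sum_k\theta_ka_k\\ \tau^2\sum_k\theta_ka_k^\top&1+\tau^2\|\theta\|^2\end{pmatrix}.$$

By (14), the off-diagonal block has norm at most $1/2$, so this matrix is at least $I/2$.

Fix $k$, write $b=b_k$ and $\zeta=\zeta_k$, and decompose $V=V^-+\zeta b$. Then $V^-$ is independent of $\zeta$ and contains an independent summand $G/\sqrt2$, with $G$ standard normal.

Let $f$ be smooth and compactly supported, with $\mathbb Ef(V)^2=1$. Put

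$$\varphi(x)=\mathbb E\,\partial_yf(V^-+xb),\qquad N(x)^2=\mathbb Ef(V^-+xb)^2.$$

The Gaussian shift formula reads

$$\mathbb Ef(V^-+x'b+w)=\mathbb E\Big[f(V^-+x'b)\exp\big(\sqrt2\langle G,w\rangle-\|w\|^2\big)\Big].$$

Differentiate it $i$ times along $b$ and once along $y$, at $w=(x-x')b$, and apply the Cauchy–Schwarz inequality. Only a two-dimensional projection of $G$ is involved, so

$$|\varphi^{(i)}(x)|\le C\|b\|^iN(x')\qquad\text{if }|x-x'|\,\|b\|\le3,\quad0\le i\le l.\tag{15}$$

The same formula shows that each entry of $f\mapsto\mathbb E\nabla^i\partial_yf(V)$ is a bounded functional for the $L^2$ norm of $f(V)$. Let $\mathcal H_i$ represent it. Then

$$\mathbb E\varphi^{(i)}(\zeta)=\mathbb E\big[\langle b^{\otimes i},\mathcal H_i(V)\rangle f(V)\big].$$

Gaussian integration by parts in $\varepsilon$, and then in $g_k$, gives

$$\mathbb E[S_kf(V)]=\mathbb E[\xi_k\partial_yf(V)]=\mathbb E[\zeta\varphi(\zeta)]+\tau^2\mathbb E\varphi'(\zeta).\tag{16}$$

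By (15) with $x'=x$, we have $|\mathbb E\varphi^{(i)}(\zeta)|\le C\|b\|^i$. This proves the lemma when $\|b\|\ge1$, so assume $\|b\|<1$.

Since $\mathbb E\{\zeta^2+N(\zeta)^2\}\le2$, there is $x_0$ with $x_0^2+N(x_0)^2\le2$. Taking $x'=x_0$ in (15) shows that $|\varphi^{(i)}(x)|\le C\|b\|^i$ whenever $|x|\,\|b\|\le1$.

Let $\varrho$ be $\varphi$ minus its Taylor polynomial of degree $l-1$ at zero. For all $x$ and $0\le i<l$,

$$|\varrho^{(i)}(x)|\le C\|b\|^l|x|^{l-i}\{1+N(x)\}.\tag{17}$$

For $|x|\,\|b\|\le1$, this is Taylor's theorem. For $|x|\,\|b\|>1$, bound $\varphi^{(i)}(x)$ by (15) with $x'=x$, and bound each term of the polynomial separately.

We now use the cumulant expansion of Barbour (1986). By the recursion between moments and cumulants, every polynomial $P$ of degree less than $l$ satisfies

$$\mathbb E[\zeta P(\zeta)]=\sum_{i=1}^{l-1}\frac{\kappa_{i+1}(\zeta)}{i!}\,\mathbb EP^{(i)}(\zeta).$$

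By (17) and the Cauchy–Schwarz inequality, the same identity holds for $\varphi$ up to an error of at most $C\|b\|^l$.

If $l\ge2$, the last term of (16) changes $\kappa_2(\zeta)$ into $\kappa_2$, and the higher cumulants of $\zeta$ and $\xi_k$ agree. If $l=1$, that term is itself at most $C\|b\|$. Hence $|\mathbb E[R_kf(V)]|\le C\|b\|^l$. The test functions are dense in $L^2$, which completes the proof. ∎

### C.3 Proof of Theorem 2

**Step 1. The first unused order.** Let $K_*=\sup_{l\in\mathcal L}K_l$, so that $1\le K_*\le n^D$. Let $l_0$ be the largest element of $\mathcal L\cup\{0\}$ with $n^{l_0}\le K_*$. Then $l_0\le D$. Put

$$K=\lceil8(l_0^2+1)K_*\rceil,\qquad\rho=\rho(K).$$

Let $l$ be the next element of $\mathcal L$ after $l_0$. By Marcinkiewicz's theorem it exists, unless the scores are Gaussian and $l_0=1$. In that exceptional case $K_*=n$, and the required bound $cK_*^{-2r}$ is Proposition 4(a), proved independently in Appendix D.

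Otherwise $l$ is bounded in terms of $D$ and the score distribution. Since $n^l>K_*\ge K_l$, we have $\overline K_l=K_l\le K$. Hence

$$T\rho^l\le K^{2r+1}.\tag{18}$$

**Step 2. The parameter set.** Suppose $\rho<1$. If $\tau>0$, the first bound in (14) shows that at least half of the integers $k\in(K,2K]$ satisfy $\|a_k\|^2\le2n/(\tau^2K)$. If $\sigma\ge\sigma_0$, the second bound gives $\|a_k\|^2\le Cn/K$ for all of them. Using the second bound once more, we obtain a set $\mathcal B\subset(K,2K]$ with

$$|\mathcal B|\ge K/2,\qquad\|a_k\|^2\le C\rho\quad(k\in\mathcal B).$$

If $\rho=1$, let $\mathcal B$ consist of all integers in $(K,2K]$.

Define

$$\mathcal U=\Big\{w\in\mathbb R^{\mathcal B}:\ \sum_kw_ka_k^{\otimes i}=0\text{ for }1\le i\le l_0\Big\}.$$

Its dimension $d$ satisfies $d\ge K/2-2n^{l_0}\ge K/4$. Let $\theta$ range over the ball of radius $R=cK^{-r}$ in $\mathcal U$. For small $c$, we have $R\le1/2$ and $A^*\in\mathcal C_A$. If $\rho<1$, then $\|b_k\|^2\le C\rho$ for $k\in\mathcal B$, because $K^{-2r}\le K^{-2\alpha}\le\rho$.

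**Step 3. The Fisher determinant.** We claim that the restriction $\mathcal I_{\mathcal U}$ of the Fisher information to $\mathcal U$ satisfies

$$\{\det\mathcal I_{\mathcal U}(\theta)\}^{1/d}\le C\rho^l.\tag{19}$$

For $\rho=1$ this follows from $\mathcal I\preceq I$. Otherwise fix $\theta$, and impose on $w\in\mathcal U$ the further conditions

$$\sum_kw_k\theta_k^{\,j}a_k^{\otimes i}=0,\qquad j\ge1,\quad i\ge0,\quad i+j\le l_0.$$

These depend on $\theta$, but their number is only

$$d'\le l_0^2n^{l_0-1}\le\frac d{2n}.$$

Any such $w$ satisfies $\sum_kw_kb_k^{\otimes i}=0$ for $1\le i\le l_0$. Also $\kappa_{i+1}=0$ for $l_0<i<l$. Lemma 8 therefore gives

$$\sum_kw_kS_k=\sum_kw_kR_k.$$

Choose an orthonormal basis of $\mathcal U$ whose first $d-d'$ vectors satisfy the further conditions. The corresponding diagonal entries of $\mathcal I_{\mathcal U}$ sum to at most $\sum_{k\in\mathcal B}\mathbb ER_k^2\le CK\rho^l$. The remaining diagonal entries are at most one.

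By Hadamard's inequality and the arithmetic–geometric mean inequality, $\det\mathcal I_{\mathcal U}\le(C\rho^l)^{d-d'}$. Hence

$$(\det\mathcal I_{\mathcal U})^{1/d}\le C\rho^l\rho^{-l/n}.$$

The factor $\rho^{-l/n}$ is bounded, because $\rho^{-1}\le K^{2\alpha}\le Cn^{2\alpha D}$. This proves (19).

**Step 4. Conclusion.** Any estimator gives $\widehat\theta_k=\sqrt{\lambda_k}\int\widehat A_k$, whose squared error is at most the excess risk. Lemma 7, (18) and (19) bound the maximal risk below by

$$c\min\Big\{K^{-2r},\ \frac K{T\rho^l}\Big\}\ge cK^{-2r}\ge cK_*^{-2r}.$$

By (7), this is the required functional term.

For the other term, take $A^*=0$ and constant functions $\beta_j^*$. There are $\exp\{c\,\mathfrak s\log(ep/\mathfrak s)\}$ vectors with $\mathfrak s$ nonzero entries, norm $h$ and mutual distances at least $ch$ (Raskutti et al., 2011). The Kullback–Leibler divergences between the resulting samples are at most $CTh^2$. Fano's inequality with $h^2=c\pi_T$ gives the lower bound $c\pi_T$. The larger of the two bounds is at least half their sum. ∎

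### C.4 Proof of Corollary 3

Only the dependence of the constant in Theorem 1 on $l$ needs attention, and there is nothing to check if $\mathcal L=\{1\}$. Otherwise let $l_1$ be the least element of $\mathcal L$ greater than one. For $l\ge\max(l_1,D)$,

$$\overline K_l\le(Tn^l)^{1/(2r+l+1)}\le n^2.$$

Therefore $K_l\le\min(\overline K_{l_1},n^{l_1})=K_{l_1}$. Only finitely many orders need be considered, and the corollary follows from Theorems 1 and 2. ∎

## Appendix D. Proof of Proposition 4

(a) The vectors $a_1^0,\dots,a_{n+1}^0\in\mathbb R^n$ are linearly dependent. Choose $\theta$ supported on these indices, with $\sum_k\theta_ka_k^0=0$ and $\|\theta\|=cn^{-r}$. In the submodel of Appendix C.2, the parameters $\theta$ and $-\theta$ give the same Gaussian law of $(W,y)$. The maximal risk is therefore at least $\|\theta\|^2$.

(b) Put $z_k=\sqrt{\lambda_k}\phi_k(s)$. For $k\ne k'$, both $z_k$ and $z_k^2-z_{k'}^2$ are nonzero trigonometric polynomials in $s$. So, outside a countable set of $s$, the numbers $|z_k|$ are positive and distinct.

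The sequences $(z_k^l)_k$ with $l\in\mathcal L$ have dense span in $\ell^2$. To see this, suppose that $w\ne0$ is orthogonal to all of them. Let $k_0$ maximize $|z_k|$ subject to $w_k\ne0$. Since $\mathcal L$ is infinite and $\sum_k|w_kz_k|<\infty$, dominated convergence gives

$$0=\sum_kw_k(z_k/z_{k_0})^l\longrightarrow w_{k_0}\qquad(l\to\infty,\ l\in\mathcal L),$$

which is a contradiction.

By Lemma 6, $\kappa_{l+1}^{-1}\widehat{\rm cum}(Y,W,\dots,W)$, with $l$ copies of $W$, is unbiased for $\sum_k\sqrt{\lambda_k}A_k^*z_k^l$ and has variance $O(1/T)$. By density, a finite linear combination of these statistics estimates any given $\sqrt{\lambda_k}A_k^*$ with arbitrarily small bias, uniformly over $\mathcal C_A$.

Do this for $k\le K$ and estimate the other coefficients by zero. The limit superior of the minimax risk is then at most $CK^{-2r}$, and $K$ is arbitrary. ∎

## Appendix E. Proof of Theorem 5

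We use the matrix Chernoff inequalities (Tropp, 2015, Theorem 5.1.1). If $M$ is a sum of independent positive semidefinite $N\times N$ matrices, each of norm at most $b$, then

$$\mathbb E\|M\|\le2\|\mathbb EM\|+b\log N,$$

$$\mathbb P\big\{\lambda_{\min}(M)\le\tfrac12\lambda_{\min}(\mathbb EM)\big\}\le N\exp\{-\lambda_{\min}(\mathbb EM)/(8b)\}.$$

The vector part is handled as in Appendix B, and we may again assume that $n$ and $T$ are large. Divide the grid into $l$ groups of size $m=\lfloor n/l\rfloor$, and put

$$U_{kj}=\frac1m\sum_{i\text{ in group }j}W_i\phi_k(s_i),\qquad\Gamma_j(k,k')=\frac1m\sum_{i\text{ in group }j}\phi_k(s_i)\phi_{k'}(s_i).$$

Let $\Gamma$ be the entrywise product of $\Gamma_1,\dots,\Gamma_l$, which is positive semidefinite. Define $\widehat N_k$ as in Section 3.1, and write $d_k=c_kA_k^*$. By Lemma 6, the mean of $\widehat N_k$ given the grid is $\sum_{k'}\Gamma(k,k')d_{k'}$.

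With $\overline K_l$ evaluated at $\sigma=1$ and a small constant $c_1$, set

$$K=\big\lfloor\min\{\overline K_l,\ c_1(n/\log n)^l\}\big\rfloor.$$

Let $G$ be the leading $K\times K$ block of $\Gamma$. We take $\widehat d=G^{-1}\widehat N$ and $\widehat A_k=\widehat d_k/c_k$ for $k\le K$, and $\widehat A_k=0$ otherwise. The functional loss is at most

$$CK^{-2r}+C\sum_{k\le K}k^{2\alpha l}\|\widehat d_k-d_k\|^2.\tag{20}$$

**Step 1. Invertibility.** For a finite index set $J$, let $M_j$ be the restriction to $J$ of the entrywise product of $\Gamma_1,\dots,\Gamma_j$. Let $M_0$ be the all-ones matrix. Then

$$M_j=\frac1m\sum_{i\text{ in group }j}D_iM_{j-1}D_i,\qquad D_i=\operatorname{diag}\big(\phi_k(s_i)\big)_{k\in J}.$$

Given $M_{j-1}$, the mean of $M_j$ is the diagonal part of $M_{j-1}$, which is bounded. The summands have norm at most $C\|M_{j-1}\|/n$. Induction gives

$$\mathbb E\|M_j\|\le C\Big\{1+|J|\Big(\frac{\log(2|J|)}n\Big)^j\Big\}.\tag{21}$$

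Take $J=\{1,\dots,K\}$. By (21) and Markov's inequality, $\|M_{l-1}\|\le C(1+c_1n/\log n)$ with probability at least $0.999$. By Hoeffding's inequality, all its diagonal entries exceed $2^{-l}$ with probability tending to one. For small $c_1$, the second Chernoff inequality then gives

$$G\succeq2^{-l-1}I$$

with probability at least $0.995$. We work on this event.

**Step 2. Bias.** Let $J_v=(2^vK,2^{v+1}K]$ for $v\ge0$, and let $\Gamma_{J_v}$ be the corresponding diagonal block. Since $\Gamma$ is positive semidefinite, its block with rows $k\le K$ and columns in $J_v$, multiplied on the left by $G^{-1/2}$, has norm at most $\|\Gamma_{J_v}\|^{1/2}$. The bias of $\widehat d$ therefore has norm at most

$$C\sum_v\|\Gamma_{J_v}\|^{1/2}(2^vK)^{-r-\alpha l}.$$

By (21), $\mathbb E\|\Gamma_{J_v}\|\le C2^v(v+1)^l$. So the mean of this bound over the grid is at most $CK^{-r-\alpha l}$.

**Step 3. Variance.** Let $E_k$ be $\widehat N_k$ minus its mean given the grid. By Lemma 6, its conditional variance is at most $Cv_k/T$, where

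$$v_k=\prod_j\mathbb E(U_{kj}^2\mid\text{grid}),\qquad\mathbb Ev_k\le C(k^{-2\alpha}+n^{-1})^l.$$

Suppose first that $l\ge2$. The coordinates $E_k$ with $k^{2\alpha}>n$ contribute to the expectation of (20) at most $CK^{2\alpha l}\sum v_k/T$. The mean of this bound over the grid is at most $CK(K^{2\alpha}/n)^l/T$.

For the other coordinates, let $O$ be the off-diagonal part of $G$ and $\mathbf e_k$ the $k$th coordinate vector. Then

$$G^{-1}\mathbf e_k=G_{kk}^{-1}\big(\mathbf e_k-G^{-1}O\mathbf e_k\big).$$

The first terms contribute at most $C\sum k^{2\alpha l}v_k/T$, whose mean is at most $CK/T$. The square root of the contribution of the second terms is at most

$$CK^{\alpha l}T^{-1/2}\sum_{k\le K,\ k^{2\alpha}\le n}\|O\mathbf e_k\|\,v_k^{1/2}.$$

Independence of the groups gives $\mathbb E\|O\mathbf e_k\|^2\le CKn^{-l}$. Since $\sum_kk^{-\alpha l}<\infty$, the mean of the last display is at most $C\{K(K^{2\alpha}/n)^l/T\}^{1/2}$.

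If $l=1$, write $U_{k1}=\sum_{k'\le K}G_{kk'}x_{k'}+U'_k$, where $\mathbb E(U'_k)^2\le C/n$. By linearity, $\widehat d$ is the vector of sample cumulants of $Y$ with the $x_k$, plus $G^{-1}$ times the vector of those with the $U'_k$. Lemma 6 bounds the two contributions by $CK/T$ and by a quantity of mean at most $CK^{2\alpha+1}/(nT)$.

**Step 4. Conclusion.** The finitely many bounds in Steps 2 and 3 depend on the grid but not on $A^*$, $\beta^*$ or the noise law. Apply Markov's inequality to each. With probability at least $0.99$, the conditional expectation of (20) is uniformly at most

$$C\Big\{K^{-2r}+\frac KT\Big(1+\frac{K^{2\alpha}}n\Big)^l\Big\}\le CK^{-2r}.$$

Together with (7) and the choice of $K$, this proves the theorem. ∎
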